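\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand\up{\mathord{\uparrow}}
\newcommand\dn{\mathord{\downarrow}}
\newcommand\md{\mathord{\circ}}
\newcommand\ZZ{\mathbb{Z}}

\title{Hardness of dimension for posets of width four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many hard problems on partially ordered sets become tractable once the width is bounded, from counting linear extensions to first-order model checking. For the order dimension, whose general NP-hardness was proved by Yannakakis in 1982, the case of bounded width has remained open. We prove that deciding whether a poset has dimension at most $3$ is NP-complete already for {\em posets of width~$4$}. The bound on the width is optimal unless P${}={}$NP. More generally, deciding dimension at most $d$ on posets of width at most $w$ is NP-complete for all fixed $3\le d<w$, and all the other cases are known to be polynomial. The proof encodes a planar geometric configuration in a few chains. This idea was used by Hlin\v en\'y, Pokr\'yvka and Roy to obtain algorithms for geometric graphs.
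\end{abstract}

\section{Introduction}\label{sec:intro}

The {\em dimension} of a poset, introduced by Dushnik and Miller~\cite{DM41}, is the least number of linear orders whose intersection is the given order. Equivalently, it is the least $d$ such that the poset embeds in $\mathbb R^d$ ordered coordinatewise. The {\em width} of a poset is the largest size of an antichain. By a classical theorem~\cite{Dil50,Hir55}, the dimension never exceeds the width.

Posets of dimension at most $2$ can be recognized in polynomial time~\cite{DM41,MS99}. Yannakakis~\cite{Yan82} proved that deciding dimension at most $d$ is NP-complete for every $d\ge3$, and that for $d\ge4$ this holds even for posets of height~$2$. The remaining case of height $2$ and $d=3$ was shown NP-complete by Felsner, Musta\c t\u a and Pergel~\cite{FMP17}. Dimension is also very hard to approximate~\cite{CLN13}. So bounding the height does not help. All these reductions, however, produce posets of unbounded width.

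Bounding the width usually does help; see the survey of M\"ohring~\cite{Moh89}. An $n$-element poset of width $w$ has at most $(n+1)^w$ down-sets, and dynamic programming over them counts the linear extensions or finds the jump number~\cite{CP85}. Gajarsk\'y et al.~\cite{Gaj15} showed that first-order (FO) model checking is fixed-parameter tractable on posets of bounded width, and such posets were later found to have bounded twin-width~\cite{BKTW22}. None of these methods computes the dimension, which concerns several linear extensions at once. To our knowledge, no polynomial algorithm was known for width~$4$, and no hardness result was known for any constant width.

\medskip
We settle the problem for all values of the parameters. It is NP-complete to decide whether a poset of width at most $4$ has dimension at most $3$ (Theorem~\ref{thm:four}). For every $d\ge3$, the same holds with width $d+1$ and dimension $d$ (Theorem~\ref{thm:all}). Hence computing the dimension is polynomial up to width $3$ and NP-hard from width $4$ on. It is even hard to tell whether the dimension equals the width (Corollary~\ref{cor:dichotomy}).

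Our starting point is the work of Hlin\v en\'y, Pokr\'yvka and Roy~\cite{HPR19} on FO model checking of geometric graphs. Extending an argument of~\cite{Gaj15}, they sort the objects of a geometric representation into a bounded number of chains, and record the geometry by comparabilities which shift monotonically along these chains. They also show, adapting a construction of Ganian et al.~\cite{Gan15}, that few chains can hold a two-dimensional structure: arbitrarily many rows, each joined to the next by a staircase, can be wound into three classes \cite[Section~3.4]{HPR19}. We use such an encoding to transfer hardness to posets, where they used it to transfer algorithms from posets.

In short, we order a set of grid points coordinatewise, and additionally put each point below everything that is at least three rows higher. The rows, taken modulo $3$, then form three chains. We draw a planar formula in the grid and {\em delete} the comparabilities along the edges of the drawing. Vertical edges do not increase the width, and horizontal edges in well separated rows increase it by one. A rigid frame forces three linear extensions to reverse each deleted pair in one of two or three prescribed ways, and these choices simulate the formula. Planar satisfiability was also the source of hardness in~\cite{FMP17}, with a different encoding.

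\section{Preliminaries}\label{sec:prelim}

\subparagraph{Posets and dimension.}
All posets are finite, and subposets are induced. We refer to~\cite{Tro92} for the standard facts in this paragraph. A linear extension {\em reverses} an ordered pair $(u,v)$ if it puts $v$ before~$u$. We have $\dim P\le d$ if and only if there are $d$ linear extensions of $P$ such that every ordered pair of incomparable elements is reversed by one of them. Such a family is a {\em realizer}. Every linear extension of a subposet of $P$ extends to a linear extension of~$P$. A pair $u<v$ is a {\em cover} if no $z$ satisfies $u<z<v$. Deleting any set of covers from a partial order leaves a partial order.

Two incomparable pairs $(u,v)$ and $(u',v')$ {\em conflict} if $u\le v'$ and $u'\le v$; this is an alternating cycle of length two. No linear extension reverses both, since it would contain the cycle $v<u\le v'<u'\le v$.

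\subparagraph{The dimension problem.}
For fixed positive integers $d,w$, let $\textsc{Dim}(d,w)$ be the problem of deciding whether a given poset of width at most $w$ has dimension at most~$d$. It belongs to NP, with a realizer as a certificate. The following cases are well known.

\begin{prop}\label{prop:easy}
$\textsc{Dim}(d,w)$ is solvable in polynomial time if $d\le2$ or $d\ge w$.
\end{prop}
\begin{proof}
For $d\ge w$ the answer is always yes~\cite{Dil50,Hir55}. Dimension $1$ means being a chain. Dimension at most $2$ means that the incomparability graph has a transitive orientation~\cite{DM41}, which can be tested in polynomial time~\cite{MS99}.
\end{proof}

\subparagraph{Planar satisfiability.}
Consider a CNF formula in which every clause has at most three literals, either all positive or all negative. A {\em monotone rectilinear drawing} represents the variables by disjoint segments of the x-axis. Positive clauses are horizontal segments above the axis, and negative clauses are horizontal segments below it. Each clause is joined to its variables by vertical segments called {\em legs}, and there are no crossings.

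\begin{thm}[de Berg and Khosravi~\cite{BK12}]\label{thm:sat}
It is NP-complete to decide satisfiability of such a formula, given together with a monotone rectilinear drawing.
\end{thm}

We may assume that every variable occurs in some clause. By repeating a literal and doubling its leg, we may also assume that every clause has exactly three legs. We use the absence of crossings only in the following form.
\begin{itemize}
\item[(N)] If $C\ne C'$ are clauses on the same side of the axis, and a leg of $C'$ lies between the leftmost and the rightmost leg of $C$, then $C'$ is closer to the axis than~$C$.
\end{itemize}

\section{Levelled Posets}\label{sec:levelled}

\subsection{Windows and schedules}

Let $d\ge3$. A {\em $d$-levelled poset} is a poset $P$ with a function $\ell:P\to\ZZ$ such that
\[
u<v\ \Longrightarrow\ \ell(u)\le\ell(v),
\qquad\text{and}\qquad
\ell(v)\ge\ell(u)+d\ \Longrightarrow\ u<v .
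\]
The sets $\ell^{-1}(s)$ are its {\em levels}. For $s\in\ZZ$, the {\em window} $W_s$ is the subposet formed by the levels $s,\dots,s+d-1$. Windows with different indices are regarded as different. We call $P$ {\em slim} if every level has width at most $2$, and every window has at most one level which is not a chain. Every antichain is contained in a window, and so a slim $d$-levelled poset has width at most $d+1$.

A {\em forward pair} is an incomparable pair $(u,v)$ with $\ell(u)\le\ell(v)$. A {\em schedule} of $P$ consists of a linear extension $M_s$ of each window $W_s$, such that every forward pair is reversed by some~$M_s$. A schedule gives a realizer by the familiar device of cutting the levels into blocks at $d$ different offsets. The next lemma shows that, after adding a frame, every realizer of size $d$ also gives a schedule.

\begin{lem}\label{lem:frame}
Let $P$ be a slim $d$-levelled poset with $\ell(P)\subseteq\{0,\dots,m\}$. In time polynomial in $|P|+m+d$ one can construct a poset $P^+$ of width at most $d+1$ such that $\dim P^+\le d$ if and only if $P$ has a schedule.
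\end{lem}

\begin{proof}
We add {\em frame elements} $z_{s,i}$ of level $s$, for $-2d\le s\le m+2d$ and $0\le i\le d+1$. The order of $P^+$ consists of the order of $P$ and the following relations:
\begin{itemize}
\item $z_{s,i}\le z_{t,j}$ whenever $s\le t$ and $i\le j$,
\item $z_{s,i}<v$ whenever $v\in P$ and $s\le\ell(v)$,
\item $u<v$ for any two elements with $\ell(v)\ge\ell(u)+d$.
\end{itemize}
No relation decreases the level, so a composition involving a relation of the third kind is again of the third kind. The other relations are clearly closed under composition. Thus $P^+$ is a $d$-levelled poset with $P$ as a subposet. Each of its levels is obtained by putting a chain below the corresponding level of~$P$. Hence $P^+$ is slim, and its width is at most $d+1$.

\smallskip
Assume that $P$ has a schedule $(M_s)$. In front of each $M_s$ we put the frame elements $z_{t,i}$ of that window, sorted by $i$ and then by~$t$. This gives a linear extension $M_s^+$ of the window of~$P^+$. Consider a forward pair $(u,v)$ involving a frame element. Either $u\in P$ and $v$ is in the frame, or $u=z_{s,i}$ and $v=z_{t,j}$ with $i>j$. In both cases the pair is reversed in every window containing it. So $(M_s^+)$ is a schedule of~$P^+$.

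For each residue $c$ modulo $d$, let $L_c$ be the concatenation of the orders $M_s^+$ with $s\equiv c$, by increasing~$s$. These $d$ linear extensions of $P^+$ reverse all forward pairs. An incomparable pair $(u,v)$ with $\ell(u)>\ell(v)$ is reversed by $L_c$ for $c\equiv\ell(u)$. Therefore $\dim P^+\le d$.

\smallskip
Conversely, let $L_1,\dots,L_d$ be a realizer of~$P^+$. Consider the incomparable pairs
\[
\pi_{s,i}:=(z_{s,i},\,z_{s+d-1,\,i-1}),\qquad -2d\le s\le m+d,\quad 1\le i\le d+1,
\]
and colour each of them by the index of one extension which reverses it. We have
\begin{equation}\label{eq:conflict}
\text{$\pi_{s,i}$ conflicts with $\pi_{t,j}$ whenever $s<t<s+d$ and $i>j$,}
\end{equation}
because $z_{s,i}<z_{t+d-1,j-1}$ by the third rule and $z_{t,j}\le z_{s+d-1,i-1}$ by the first.

Fix $-d\le s\le m$ and $1\le i\le d$, and take the $d-1$ pairs
\[
\pi_{s+i-j,\,j}\quad(1\le j<i)
\qquad\text{and}\qquad
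\pi_{s+i+1-j,\,j}\quad(i+1<j\le d+1).
\]
Their first indices, together with $s$, are the $d$ consecutive integers $s+i-d,\dots,s+i-1$. By~\eqref{eq:conflict}, these pairs conflict with each other and with both $\pi_{s,i}$ and $\pi_{s,i+1}$. Only one colour is left for the latter two. Consequently, all of $\pi_{s,1},\dots,\pi_{s,d+1}$ have the same colour, say~$c(s)$. By~\eqref{eq:conflict} again, any $d$ consecutive values of $s$ in $[-d,m]$ receive $d$ distinct colours.

For $-d\le s\le m$, let $M_s$ be the restriction of $L_{c(s)}$ to the window $W_s$ of~$P$. The other windows of $P$ are empty. Let $(u,v)$ be a forward pair of~$P$. It is reversed by $L_{c(t)}$ for some $t$ with $\ell(v)-d<t\le\ell(v)$, as these values of $t$ provide all the colours. If $t>\ell(u)$, then $u<z_{t+d-1,0}$ and $z_{t,1}<v$. So $(u,v)$ would conflict with $\pi_{t,1}$, which is also reversed by $L_{c(t)}$. Hence $t\le\ell(u)$. Then $W_t$ contains both $u$ and $v$, and $M_t$ reverses $(u,v)$.
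\end{proof}

Our levelled posets will all be built as follows. Let $V$ be a finite set with a strict linear order $\lhd$ and a function $\ell:V\to\ZZ$. Put
\[
u\prec v\quad\Longleftrightarrow\quad
\big(u\lhd v\ \text{ and }\ \ell(u)\le\ell(v)\big)\ \text{ or }\ \ell(v)\ge\ell(u)+d .
\]
This is a strict partial order, by the same argument as for~$P^+$. We say that $z$ lies {\em between} $u$ and $v$ if $u\lhd z\lhd v$. A pair $(u,v)$ is {\em tight} if $u\lhd v$, $0\le\ell(v)-\ell(u)<d$, and no $z$ between $u$ and $v$ has $\ell(u)\le\ell(z)\le\ell(v)$. Tight pairs are covers of~$\prec$. Deleting a set $F$ of tight pairs thus leaves a $d$-levelled poset, denoted by $P_d(V,\lhd,\ell,F)$. For $u,v$ in a common window of this poset,
\begin{equation}\label{eq:window}
u<v\quad\Longleftrightarrow\quad u\lhd v,\quad \ell(u)\le\ell(v)\quad\text{and}\quad(u,v)\notin F .
\end{equation}
In particular, all members of $F$ are forward pairs, and every other forward pair $(u,v)$ has $v\lhd u$.

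\subsection{Posets of grid patterns}

A {\em pattern} $(V,F)$ consists of a finite set $V\subseteq\ZZ^2$ and a set $F$ of ordered pairs of its points, called {\em links}. Every link $(u,v)$ is of one of two kinds. It is {\em vertical} if $v=u+(0,1)$. It is {\em horizontal} if $v$ is the next point of $V$ to the right of $u$ in the same row, at any distance.

Let $\ell(x,y):=y$, and let $\lhd$ order the points by $x$ and then by~$y$. All links are tight for $d=3$, and we define
\[
P(V,F):=P_3(V,\lhd,\ell,F).
\]
The windows of this poset consist of three consecutive rows. A pattern is {\em tidy} if the following hold.
\begin{itemize}
\item[(T1)] Horizontal links occur only in rows divisible by~$3$.
\item[(T2)] For every horizontal link $(u,v)$ in a row $y$, at most one point $z$ of the rows $y-1$ and $y+1$ lies between $u$ and~$v$. If there is such a point, then either $(u,z)$ is a vertical link and $u+(0,2)\in V$, or $(z,v)$ is a vertical link and $v-(0,2)\in V$.
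\end{itemize}
Two points of one row are incomparable only if they are linked, so each row has width at most~$2$. By (T1), the poset of a tidy pattern is slim.

A vertical link is contained in two windows, and a horizontal link in three. A {\em labelling} assigns to each link one window containing it. We write $\dn$ for the lowest such window, $\up$ for the highest, and $\md$ for the middle window of a horizontal link. A labelling is {\em valid} if the following hold.
\begin{itemize}
\item[(V1)] Any two {\em consecutive} links, that is, links of the form $(u,v)$ and $(v,w)$, are assigned different windows.
\item[(V2)] A horizontal link $(u,v)$ in a row $y$ is not labelled $\up$ if a point of the row $y+2$ lies between $u$ and~$v$. It is not labelled $\dn$ if a point of the row $y-2$ lies between $u$ and~$v$.
\end{itemize}
Table~\ref{tab:forbidden} restates (V1) in terms of the labels.

\begin{table}[ht]
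\centering
\begin{tabular}{ll|l}
link $(u,v)$ & link $(v,w)$ & forbidden pairs of labels\\\hline
vertical & vertical & $(\up,\dn)$\\
vertical & horizontal & $(\dn,\dn)$, $(\up,\md)$\\
horizontal & vertical & $(\md,\dn)$, $(\up,\up)$\\
horizontal & horizontal & $(\dn,\dn)$, $(\md,\md)$, $(\up,\up)$
\end{tabular}
\caption{The labels which put two consecutive links in the same window.}
\label{tab:forbidden}
\end{table}

\begin{lem}\label{lem:labelling}
For a tidy pattern $(V,F)$, the following are equivalent.
\begin{itemize}
\item[a)] The poset $P(V,F)$ has a schedule.
\item[b)] There are linear extensions $M_s$ of the windows of $P(V,F)$ which together reverse all links and all forward pairs $(u,v)$ with $\ell(v)=\ell(u)+2$.
\item[c)] The pattern has a valid labelling.
\end{itemize}
\end{lem}

\begin{proof}
Clearly, a) implies b). Assume b), and assign to each link a window in which it is reversed. For consecutive links $(u,v)$ and $(v,w)$, the pair $u\prec w$ is not a cover, and so $u<w$. The two links therefore conflict, which proves (V1).

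For (V2), let $(u,v)$ be a horizontal link in the row $y$, and let a point $z$ of the row $y+2$ lie between $u$ and~$v$. By~\eqref{eq:window}, we have $u<z$, and $(v,z)$ is a forward pair. The only window containing this pair is~$W_y$. Thus $M_y$ puts $u$ before $z$ and $z$ before $v$, and the link is not labelled~$\up$. If $z$ is in the row $y-2$ instead, then $z<v$, and $M_{y-2}$ has to reverse the forward pair $(z,u)$. So the link is not labelled~$\dn$. This proves~c).

\smallskip
Now assume c), and fix a window~$W$. The {\em span} of a link $(u,v)$ assigned to $W$ consists of $u$, $v$ and the points of $W$ between them. The span of a vertical link is $\{u,v\}$. By (V2) and (T2), the same is true for a horizontal link labelled $\up$ or~$\dn$. For a horizontal link labelled $\md$, the span is $\{u,v\}$ or $\{u,z,v\}$, with $z$ as in~(T2).

We claim that the spans of two distinct links assigned to $W$ are disjoint or nested. Suppose first that the links share an end. By (V1), it is the first end of both or the second end of both. Then one link is horizontal and the other is vertical, and the span of the former contains that of the latter. Any other common point is the middle point $z$ of a three-point span. This point lies in the top or bottom row of $W$, which has no horizontal link by~(T1). So the only link within $W$ incident with $z$ is the vertical link inside that span. Moreover, $z$ lies between the ends of only one horizontal link of the middle row. This proves the claim.

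The maximal spans are thus disjoint intervals of $(W,\lhd)$. We start from the order $\lhd$ on $W$ and rearrange each maximal span as follows:
\[
u,v\ \mapsto\ v,u;
\qquad\qquad
u,z,v\ \mapsto\
\begin{cases}
z,v,u&\text{if $(u,z)$ is a link,}\\
v,u,z&\text{if $(z,v)$ is a link.}
\end{cases}
\]
Every pair whose order has changed is a link. By~\eqref{eq:window}, the result is a linear extension of~$W$. It reverses all links assigned to $W$, and it reverses no other horizontal link.

We do this in every window. It remains to consider a forward pair $(u,v)$ with $v\lhd u$. If $(v,u)$ is not a link, then $v$ stays before $u$ in every window containing both. If $(v,u)$ is a link, then it is horizontal since $\ell(u)\le\ell(v)$, and $v$ stays before $u$ in two of its three windows. So we have a schedule.
\end{proof}

\section{Hardness for Width Four}\label{sec:four}

\begin{thm}\label{thm:four}
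It is NP-complete to decide whether a poset of width at most $4$ has dimension at most~$3$.
\end{thm}

In view of Section~\ref{sec:levelled}, the remaining task is to express satisfiability by valid labellings.

\begin{lem}\label{lem:pattern}
Given a formula $\phi$ as in Theorem~\ref{thm:sat}, one can construct in polynomial time a tidy pattern, with polynomially bounded coordinates, which has a valid labelling if and only if $\phi$ is satisfiable.
\end{lem}

Informally, the pattern is the drawing of $\phi$ itself. A leg becomes a path of vertical links, and we call it {\em active} if all its labels point towards the x-axis. This means $\dn$ for a leg above the axis and $\up$ for a leg below it. A clause becomes a horizontal path which needs an active leg. A variable becomes a horizontal path which permits active legs on only one side.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
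\draw[thick] (0,-1)--(0,2) (4,0)--(4,2) (6,0)--(6,2) (0,0)--(6,0);
\foreach \x in {0,4,6} {
  \draw[thick,dotted] (\x,2)--(\x,2.7);
  \fill (\x,1) circle (2.5pt); \fill (\x,2) circle (2.5pt);}
\foreach \x in {0,1,2,4,6} {\fill (\x,0) circle (2.5pt);}
\fill (0,-1) circle (2.5pt);
\draw (2,-2) circle (2.5pt);
\node[left] at (0,-0.5) {$g$};
\node[left] at (0,0.5) {$f_1$};
\node[left] at (4,0.5) {$f_2$};
\node[left] at (6,0.5) {$f_3$};
\node[below] at (0.5,0) {$e_1$};
\node[below] at (1.5,0) {$e_2$};
\node[below] at (3,0) {$e_3$};
\node[below] at (5,0) {$e_4$};
\begin{scope}[xshift=8.5cm]
\draw[thick] (0,0)--(6,0) (1,0)--(1,2) (3,0)--(3,2) (5,0)--(5,-2);
\draw[thick,dotted] (1,2)--(1,2.7) (3,2)--(3,2.7) (5,-2)--(5,-2.7);
\foreach \x in {0,...,6} {\fill (\x,0) circle (2.5pt);}
\foreach \y in {1,2} {
  \fill (1,\y) circle (2.5pt); \fill (3,\y) circle (2.5pt);
  \fill (5,-\y) circle (2.5pt);}
\draw (0,2) circle (2.5pt);
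\draw (2,2) circle (2.5pt);
\draw (6,-2) circle (2.5pt);
\node[below] at (0.5,0) {$c_1$};
\node[below] at (1.5,0) {$c_2$};
\node[below] at (2.5,0) {$c_3$};
\node[below] at (3.5,0) {$c_4$};
\node[above] at (4.5,0) {$c'_2$};
\node[above] at (5.5,0) {$c'_1$};
\end{scope}
\end{tikzpicture}
\caption{The gadgets of Lemma~\ref{lem:pattern}. Left: a negative clause. Right: a variable with two upper legs and one lower leg. The hollow points have no links and act only through~(V2). Horizontal distances are not to scale.}
\label{fig:gadgets}
\end{figure}

\begin{proof}
We shall use the following symmetry. A half-turn $\rho$ about a grid point of the x-axis maps a pattern to a pattern, with a link $(u,v)$ becoming $(\rho v,\rho u)$. It reverses $\lhd$, exchanges the labels $\up$ and $\dn$, and preserves tidiness and validity. The construction is shown in Figure~\ref{fig:gadgets}.

\smallskip\noindent{\em Variables.}
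A variable with $p$ upper and $q$ lower legs is represented by a path of horizontal links in the row~$0$, named from left to right
\[
c_1,c_2,\dots,c_{2p},\ c'_{2q},\dots,c'_2,c'_1 .
\]
For each odd $i$, an upper leg is attached at the right end of $c_i$, and an isolated point is placed two rows above the left end of~$c_i$. Symmetrically, for each odd $i$, a lower leg is attached at the left end of $c'_i$, and an isolated point is placed two rows below the right end of~$c'_i$. The paths of different variables are disjoint, and all their points lie in columns divisible by~$3$. The variables, the upper legs and the lower legs each keep their left-to-right order from the drawing.

\smallskip\noindent{\em Clauses.}
Positive clauses get distinct rows $6,12,\dots$, and negative clauses get distinct rows $-6,-12,\dots$, in the order of their distance from the axis in the drawing. Each leg is a path of vertical links between the row $0$ and the row of its clause.

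Consider a negative clause in a row $y$, with legs in the columns $x_1<x_2<x_3$. Let $f_1,f_2,f_3$ be the lowest links of these legs. We take the five points of the row $y$ in the columns
\[
x_1,\quad x_1+1,\quad x_1+2,\quad x_2,\quad x_3,
\]
and join them by horizontal links $e_1,e_2,e_3,e_4$ in this order. We add the point $(x_1,y-1)$ with a vertical link $g$ to $(x_1,y)$, and the isolated point $(x_1+2,y-2)$. A positive clause is represented by the half-turn image of such a gadget.

\smallskip
By (N) and the spacing of the rows, the rectangle $[x_1,x_3]\times[y-2,y+2]$ around a clause contains only points of its own gadget and legs. The rows $-2,\dots,2$ contain only points of the variable gadgets and the legs. Hence we have defined a pattern, and it satisfies~(T1). Up to symmetry, the only horizontal links with a point of an adjacent row between their ends are $e_1$, $e_4$ and $c_i$ for even~$i$. Each has exactly one such point, which lies on the leg rising from its left end. So (T2) holds too. The pattern and its coordinates have polynomial size.

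Up to symmetry, condition (V2) says precisely that
\begin{equation}\label{eq:lists}
c_i,\,e_1,\,e_4\in\{\dn,\md\}
\qquad\text{and}\qquad
c'_i,\,e_2\in\{\md,\up\},
\end{equation}
where we identify links with their labels. It does not restrict~$e_3$.

\begin{claim}
If the pattern has a valid labelling, then $\phi$ is satisfiable.
\end{claim}

Consider a negative clause. The pairs of consecutive links involving its gadget are
\begin{equation}\label{eq:pairs}
(g,f_1),\ (g,e_1),\ (e_1,e_2),\ (e_2,e_3),\ (e_3,f_2),\ (e_3,e_4),\ (e_4,f_3).
\end{equation}
Suppose that $f_1=f_2=f_3=\dn$. We go through the pairs~\eqref{eq:pairs}, using~\eqref{eq:lists} and Table~\ref{tab:forbidden}. The first three give $g=\dn$, $e_1=\md$ and $e_2=\up$. The next two exclude $\up$ and $\md$ for $e_3$, so $e_3=\dn$. Then $e_4=\md$, which is forbidden together with $f_3=\dn$. Hence some $f_j$ is labelled~$\up$. By the first line of Table~\ref{tab:forbidden}, the whole leg of $f_j$ is labelled~$\up$, and so it is active. By symmetry, every positive clause has an active leg as well.

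Next, consider a variable with an active upper leg, attached at the right end of~$c_i$. Then $c_i\ne\md$, so $c_i=\dn$. The labels of $c_1,\dots,c_{2p}$ alternate between $\dn$ and~$\md$. Since $i$ is odd, we get $c_{2p}=\md$. Symmetrically, an active lower leg forces $c'_{2q}=\md$. The links $c_{2p}$ and $c'_{2q}$ are consecutive, and so no variable has active legs on both sides.

Set a variable to true if and only if it has an active upper leg. Every clause is then satisfied by the literal of its active leg.

\begin{claim}
If $\phi$ is satisfiable, then the pattern has a valid labelling.
\end{claim}

Fix a satisfying assignment, and choose in each clause exactly one leg whose literal is true. Label all links of the chosen legs towards the axis, and all links of the other legs away from it. This satisfies (V1) within each leg. For a negative clause, use the corresponding line of the following table, and treat positive clauses symmetrically.
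\[
\begin{array}{ccc|ccccc}
f_1&f_2&f_3&g&e_1&e_2&e_3&e_4\\\hline
\up&\dn&\dn&\up&\dn&\md&\up&\dn\\
\dn&\up&\dn&\dn&\md&\up&\md&\dn\\
\dn&\dn&\up&\dn&\md&\up&\dn&\md
\end{array}
\]
Each line satisfies~\eqref{eq:lists}, and gives none of the seven pairs~\eqref{eq:pairs} a combination forbidden by Table~\ref{tab:forbidden}. The variable gadgets are labelled as follows.
\[
\begin{array}{l|cccc}
&c_i,\ i\text{ odd}&c_i,\ i\text{ even}&c'_i,\ i\text{ even}&c'_i,\ i\text{ odd}\\\hline
\text{true}&\dn&\md&\up&\md\\
\text{false}&\md&\dn&\md&\up
\end{array}
\]
Again \eqref{eq:lists} holds, and consecutive horizontal links have different labels. An upper leg is consecutive with just one link $c_i$, where $i$ is odd. This pair is forbidden only if $c_i=\md$ and the leg is labelled~$\dn$. That would be a chosen positive occurrence of a false variable, which does not exist. The lower legs are symmetric. The labelling is thus valid, and the two claims prove the lemma.
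\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Given $\phi$, construct the pattern $(V,F)$ of Lemma~\ref{lem:pattern}. The poset $P=P(V,F)$ is slim and $3$-levelled. By Lemma~\ref{lem:labelling}, it has a schedule if and only if $\phi$ is satisfiable. Shift its levels to start at $0$ and apply Lemma~\ref{lem:frame}. We obtain, in polynomial time, a poset $P^+$ of width at most $4$ such that $\dim P^+\le3$ if and only if $\phi$ is satisfiable. The result follows from Theorem~\ref{thm:sat}.
\end{proof}

\section{Hardness for Higher Dimensions}\label{sec:higher}

\begin{thm}\label{thm:all}
For every fixed $d\ge3$, it is NP-complete to decide whether a poset of width at most $d+1$ has dimension at most~$d$.
\end{thm}

We use the same patterns, but spread their rows so that three consecutive rows stretch over exactly $d$ levels. This creates additional windows. New points on the unused levels will prevent these windows from reversing any link.

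\begin{proof}
By Theorem~\ref{thm:four}, we may assume $d\ge4$. Let $(V,F)$ be the pattern of Lemma~\ref{lem:pattern} for a formula $\phi$, and let $P=P(V,F)$. We define a new level function~$\ell'$. The points of the row $2k$ get level $k(d-1)$, and those of the row $2k+1$ get level $k(d-1)+1$. Rows at distance two are now exactly $d-1$ levels apart, and rows at distance at least three are at least $d$ levels apart.

A level is {\em spare} if it is congruent to neither $0$ nor $1$ modulo $d-1$. A vertical link is {\em long} if its lower end is in an odd row. The ends of a long link are $d-2$ levels apart, and the ends of any other link are at most one level apart.

Consider any two $\lhd$-consecutive points of $V$ which do not form a long link. Between them we insert into $\lhd$ a {\em block} of new points, listed by decreasing level. The block has one point on each spare level in the range $[\min\ell'(V)-d,\ \max\ell'(V)+d]$. Let $V'$ be the resulting set. Every link which is not long has a whole block between its ends. For a horizontal link, take a block inserted where the column changes.

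All links are tight with respect to $V'$, $\ell'$ and~$d$. Indeed, the ends of a long link are still consecutive in $\lhd$, and for the other links no spare level lies between the levels of the ends. We may therefore define
\[
P':=P_d(V',\lhd,\ell',F).
\]
Its subposet on $V$ is~$P$. The spare levels are chains, and the rows with horizontal links are at least $d$ levels apart. Hence $P'$ is slim.

The first and the last level of a window of $P'$ are congruent modulo $d-1$. We call the window {\em spare} if these levels are spare, and {\em ordinary} otherwise. An ordinary window starts at the level of some row $y$, and it meets $V$ exactly in the rows $y,y+1,y+2$. So the ordinary windows correspond bijectively to the windows of~$P$.

\begin{claim}
The poset $P'$ has a schedule if and only if $P$ has a schedule.
\end{claim}

Given a schedule of $P$, extend each of its orders to a linear extension of the corresponding ordinary window. Order every spare window by $\lhd$, which is a linear extension by~\eqref{eq:window}. All forward pairs within $V$ are reversed. A forward pair $(u,v)$ involving a new point is not a link, and so $v\lhd u$. If $u$ is new, take the window starting at $\ell'(u)$. If $v$ is new, take the window ending at $\ell'(v)$. This window is spare and contains both points, so it reverses the pair.

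Conversely, take a schedule of~$P'$. We show that no spare window reverses a link. A long link lies in only two windows, and both are ordinary. Let $(u,v)$ be another link, contained in a spare window~$W$. Choose a block between $u$ and~$v$. Let $a$ and $b$ be its points on the first and on the last level of $W$, respectively. Then
\[
u\lhd b\lhd a\lhd v .
\]
By~\eqref{eq:window}, we have $u<b$ and $a<v$, and $(a,b)$ is a forward pair. This pair lies in no window other than $W$, so the order of $W$ puts $b$ before~$a$. Hence it puts $u$ before~$v$.

All links are thus reversed in ordinary windows. A forward pair of $P$ whose points are two rows apart lies in just one window of $P'$, and that window is ordinary too. The restrictions of the orders of the ordinary windows to $V$ therefore satisfy Lemma~\ref{lem:labelling}b). So $P$ has a schedule, and the claim is proved.

\smallskip
By the claim and Lemmas~\ref{lem:labelling} and~\ref{lem:pattern}, the poset $P'$ has a schedule if and only if $\phi$ is satisfiable. It has polynomially many points and levels. Shifting the levels and applying Lemma~\ref{lem:frame} completes the reduction.
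\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $d,w$ be fixed positive integers.
\begin{itemize}
\item[a)] $\textsc{Dim}(d,w)$ is NP-complete if $3\le d<w$, and is solvable in polynomial time otherwise.
\item[b)] Computing the dimension of posets of width at most $w$ is polynomial for $w\le3$ and NP-hard for $w\ge4$.
\item[c)] For $w\ge4$, it is coNP-complete to decide whether a poset of width exactly $w$ has dimension~$w$.
\end{itemize}
\end{cor}
\begin{proof}
Parts a) and b) combine Proposition~\ref{prop:easy} with Theorem~\ref{thm:all}. For c), take an instance $P$ of $\textsc{Dim}(w-1,w)$ and add an antichain of $w$ elements above all of~$P$. The new poset has width exactly $w$ and dimension $\max(\dim P,2)$. This equals $w$ if and only if $P$ is a no-instance.
\end{proof}

\section{Conclusions}\label{sec:conclu}

We have determined the complexity of the dimension problem for every pair of bounds on the dimension and the width. Three chains suffice to carry arbitrarily many independent signals through a poset, and a fourth chain suffices to make them interact. Encodings of geometry in few chains, which lead to efficient FO model checking in~\cite{HPR19}, can thus also prove hardness of problems that quantify over linear extensions.

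Two related questions are left open.
\begin{itemize}
\item For width $4$, Proposition~\ref{prop:easy} gives a $\frac43$-approximation of the dimension, and Theorem~\ref{thm:four} excludes any better ratio unless P${}={}$NP. Can the dimension of $n$-element posets of width $w$ be approximated within an absolute constant in time $n^{f(w)}$, for some function~$f$?
\item The linear extension diameter is the largest number of pairs on which two linear extensions disagree. It is NP-hard to compute in general and polynomial for width~$3$~\cite{BM13}. Do levelled posets give hardness for some fixed width?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{BK12} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. {\em Int. J. Comput. Geom. Appl.}, 22(3):187--205, 2012.

\bibitem{BKTW22} \'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. {\em J. ACM}, 69(1), Article~3, 2022.

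\bibitem{BM13} G.~Brightwell and M.~Massow. Diametral pairs of linear extensions. {\em SIAM J. Discrete Math.}, 27(2):634--649, 2013.

\bibitem{CLN13} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In {\em SODA}, pages 1557--1576, 2013.

\bibitem{CP85} C.~J. Colbourn and W.~R. Pulleyblank. Minimizing setups in ordered sets of fixed width. {\em Order}, 1:225--229, 1985.

\bibitem{Dil50} R.~P. Dilworth. A decomposition theorem for partially ordered sets. {\em Ann. of Math.}, 51:161--166, 1950.

\bibitem{DM41} B.~Dushnik and E.~W. Miller. Partially ordered sets. {\em Amer. J. Math.}, 63:600--610, 1941.

\bibitem{FMP17} S.~Felsner, I.~Musta\c t\u a, and M.~Pergel. The complexity of the partial order dimension problem: closing the gap. {\em SIAM J. Discrete Math.}, 31(1):172--189, 2017.

\bibitem{Gaj15} J.~Gajarsk\'y, P.~Hlin\v en\'y, D.~Lokshtanov, J.~Obdr\v z\'alek, S.~Ordyniak, M.~S. Ramanujan, and S.~Saurabh. FO model checking on posets of bounded width. In {\em FOCS}, pages 963--974, 2015.

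\bibitem{Gan15} R.~Ganian, P.~Hlin\v en\'y, D.~Kr\'al', J.~Obdr\v z\'alek, J.~Schwartz, and J.~Teska. FO model checking of interval graphs. {\em Log. Methods Comput. Sci.}, 11(4), 2015.

\bibitem{Hir55} T.~Hiraguchi. On the dimension of orders. {\em Sci. Rep. Kanazawa Univ.}, 4:1--20, 1955.

\bibitem{HPR19} P.~Hlin\v en\'y, F.~Pokr\'yvka, and B.~Roy. FO model checking on geometric graphs. {\em Comput. Geom.}, 78:1--19, 2019. Section numbers refer to arXiv:1709.03701.

\bibitem{MS99} R.~M. McConnell and J.~P. Spinrad. Modular decomposition and transitive orientation. {\em Discrete Math.}, 201:189--241, 1999.

\bibitem{Moh89} R.~H. M\"ohring. Computationally tractable classes of ordered sets. In I.~Rival, editor, {\em Algorithms and Order}, pages 105--193. Kluwer, 1989.

\bibitem{Tro92} W.~T. Trotter. {\em Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, 1992.

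\bibitem{Yan82} M.~Yannakakis. The complexity of the partial order dimension problem. {\em SIAM J. Algebraic Discrete Methods}, 3(3):351--358, 1982.

\end{thebibliography}

\end{document}
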